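\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\R{\mathbb R}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Global solutions of KP-I type equations]{Global smooth solutions for KP-I type equations down to the $L^2$ critical dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that smooth solutions of the KP-I type equations with dispersion $|D_x|^\alpha\partial_x$, $4/3<\alpha<2$, exist for all time, whatever their size. The datum may be any $H^\infty$ function of finite energy, or any Schwartz function, with or without zero mass. In the $L^2$ critical case $\alpha=4/3$, the same holds below the $L^2$ norm at which the energy stops being coercive. The proof rests on the geometry of the resonances and on a substitute for the higher conservation laws of KP-I.
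\end{abstract}
\maketitle

\section{Introduction}
Adding weak transverse effects to a one-dimensional long wave model produces an equation of Kadomtsev-Petviashvili (KP) type. We study the focusing, or KP-I, family
\begin{equation}\label{kp}
(u_t+uu_x+|D_x|^\alpha u_x)_x+u_{yy}=0,\qquad u(0)=\varphi,
\end{equation}
for a real function $u(t,x,y)$ on $\R\times\R^2$. The classical KP-I equation is the case $\alpha=2$. For a frequency $\zeta=(\xi,\eta)$ put
$$
\mu=\eta/\xi,\qquad h=|\xi|^\alpha+\mu^2,\qquad \omega=\xi h,
$$
and let $H=h(D)$, $S(t)=e^{-it\omega(D)}$. As in the work of Molinet, Saut and Tzvetkov \cite{MST3}, we read (\ref{kp}) in the Duhamel form
$$
u(t)=S(t)\varphi-\frac12\int_0^tS(t-t')\,\partial_x(u^2)(t')\,dt',
$$
which does not require the zero-mass constraint $\int\varphi\,dx=0$.

The flow conserves the $L^2$ norm and, when it is finite, the energy
$$
E(u)=\frac12\|H^{1/2}u\|_{L^2}^2+\frac16\int u^3 .
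$$
The set $\{h\le M^2\}$ has measure $CM^{1+4/\alpha}$. For $\alpha\ge4/3$, Bernstein's inequality and a dyadic summation therefore give
\begin{equation}\label{gn}
\int|f|^3\lesssim\|f\|_{L^2}^{\frac52-\frac2\alpha}\,\|H^{1/2}f\|_{L^2}^{\frac12+\frac2\alpha}.
\end{equation}
So the conserved quantities control the energy norm for data of any size when $\alpha>4/3$, and $\alpha=4/3$ is the $L^2$ critical exponent. One thus expects global regularity for $\alpha>4/3$; see \cite{LPS,KS} for discussions. The difficulty is that (\ref{kp}) is quasilinear: its flow map is not smooth \cite{MST1,LPS}, and a bound on the energy norm does not obviously propagate regularity.

For $\alpha=2$, global solutions were first obtained in \cite{MST2} and then in \cite{K}. Both papers use higher conservation laws, which come from complete integrability and impose constraints on the data. Ionescu, Kenig and Tataru \cite{IKT} reached the energy space, and Guo and Molinet \cite{GM} went below it. Stronger dispersions $\alpha>2$ are treated in \cite{SS}. For KP-II type equations, which have no three-wave resonances, Hadac \cite{H} extended Bourgain's theorem \cite{B} down to $\alpha>4/3$. For (\ref{kp}) with $\alpha<2$, the local theory of Linares, Pilod and Saut \cite{LPS} needs more than $2-\alpha/4$ derivatives in $x$, whereas the energy controls $\alpha/2$ of them. We know of no earlier global regularity result for large data with $\alpha<2$.

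Our aim is to prove global regularity in the whole range $4/3<\alpha<2$, and for $\alpha=4/3$ below the natural $L^2$ threshold (Theorem~\ref{main}). The data need not satisfy the zero-mass constraint, so their energy may be infinite.

The $x$ component of the group velocity vanishes on the \emph{critical curves} $\mu^2=(\alpha+1)|\xi|^\alpha$. Near these curves we only know that the part of $u$ with $|\xi|\sim N$ behaves like a free wave on each of about $N$ time intervals. We show that $N^{1/4}$ intervals suffice away from them. Two facts then close the energy estimates. First, for $\alpha<2$ a resonant triple contains at most one critical frequency. Second, a critical high frequency resonates with two families of low frequencies, and there is a weight, stronger than the energy, whose flux vanishes to leading order on both families. This weight replaces the missing conservation law.

Several tools are borrowed. Frequency dependent time intervals go back to \cite{KT,IKT}, and the use of modulation bounds in energy estimates follows \cite{IKT,MV}. The $2$-variation norms were applied to KP-II in \cite{HHK}. The trilinear estimate is a nonlinear Loomis-Whitney inequality \cite{BCW,BHT}, of the kind used for KP-I in \cite{IKT,SS}. Its proof below uses an idea of Koch and Steinerberger \cite{KSt}.

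Section~2 contains the linear analysis and Section~3 the main theorem. Section~4 gives two consequences and the limits of the result.

Throughout, $4/3\le\alpha<2$ and
$$
\beta=\alpha/2\in[2/3,1),\qquad \kappa=\sqrt{\alpha+1}.
$$
Constants may depend on $\alpha$, and $c$ denotes small positive constants. The parameters $N,L,M$ are dyadic. Explicit numerical exponents are obtained from $2/3\le\beta<1$ without further comment.

\section{The linear case}
\subsection{The resonance function}
A \emph{triple} consists of three frequencies with $\zeta_1+\zeta_2+\zeta_3=0$. A subscript $i$ means evaluation at $\zeta_i$. We usually label a triple so that
\begin{equation}\label{conv}
|\xi_1|\sim|\xi_2|\sim N,\qquad |\xi_3|\sim L=\ell N,\qquad \ell\lesssim1 .
\end{equation}
Since $\sum\xi_i=\sum\xi_i\mu_i=0$, there is a real number $\nu$ such that
$$
\mu_2-\mu_3=\nu\xi_1,\qquad\mu_3-\mu_1=\nu\xi_2,\qquad\mu_1-\mu_2=\nu\xi_3 .
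$$
Consequently
\begin{equation}\label{res}
\Omega:=\omega_1+\omega_2+\omega_3=\xi_1\xi_2\xi_3(\gamma-\nu^2),\qquad
\gamma=\frac{\sum\xi_i|\xi_i|^\alpha}{\xi_1\xi_2\xi_3}\sim N^{\alpha-2}.
\end{equation}
We have $\nabla\omega=(\kappa^2|\xi|^\alpha-\mu^2,2\mu)$. With $\zeta_2$ and $\mu_3$ held fixed, this gives
\begin{equation}\label{der}
\partial_{\xi_3}\Omega=\kappa^2\big(|\xi_3|^\alpha-|\xi_1|^\alpha\big)+(\xi_2/\xi_1)^2(\mu_2-\mu_3)^2 .
\end{equation}
Set $\widetilde\Omega=|\Omega|/N^{\alpha+1}$, and measure the distance to the critical curves by
$$
\delta(\zeta)=\min\Big(1,\ \big|\,|\mu|\,|\xi|^{-\beta}-\kappa\,\big|\Big).
$$
Both quantities are invariant under the scaling $(\xi,\mu)\mapsto(N\xi,N^\beta\mu)$.

\begin{lem}\label{geom}
Assume (\ref{conv}). Then
\begin{equation}\label{lip}
|\delta_1-\delta_2|\lesssim\ell+(\ell\widetilde\Omega)^{1/2}.
\end{equation}
Moreover there is $c_*>0$ such that $\widetilde\Omega\gtrsim\ell^{1+\beta}$ whenever two of the following three conditions hold:
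\begin{equation}\label{deg}
\delta_1<c_*\ell,\qquad\delta_2<c_*\ell,\qquad\delta_3<c_* .
\end{equation}
\end{lem}
We call $\zeta_i$ \emph{degenerate} if it satisfies its condition in (\ref{deg}).

\begin{rem}
The second statement is false for $\alpha=2$. In that case a resonant triple with one critical frequency always has a second one.
\end{rem}

\begin{proof}
Scale so that the three numbers $|\xi_i|$ are $a,b,1$ in some order, with $a+b=1$ and $a\le b$. The function $\delta$ is Lipschitz in $(|\xi|,\mu)$ for $|\xi|\sim1$. Hence $|\delta_1-\delta_2|\lesssim\ell(1+|\nu|)$, and (\ref{lip}) follows from (\ref{res}).

Now $\gamma=(1-a^{\alpha+1}-b^{\alpha+1})/(ab)$ is a concave function of $\alpha$. It equals $\alpha+1$ at $\alpha=1$ and at $\alpha=2$, and its derivative at $\alpha=2$ is at least $b^2\ge1-2a$. Therefore
$$
\kappa^2\le\gamma\le\kappa^2+2(2-\alpha)a\le\kappa^2\big(1+(1-\beta)a\big)^2 .
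$$
Let $\Delta=a^\beta+b^\beta-1$. Then $a^\beta-a\le\Delta\le a^\beta$ and
$$
\Delta\ge(1-\beta)\big(a\log\tfrac1a+b\log\tfrac1b\big)\ge(2\log2)(1-\beta)a .
$$
It follows that $\kappa\le\sqrt\gamma\le\kappa(1+\frac34\Delta)$. For $e\in\{a,b\}$ we deduce
\begin{gather*}
\sqrt\gamma-\kappa(b^\beta-a^\beta)\ge\kappa a^\beta,\qquad
\kappa(a^\beta+b^\beta)-\sqrt\gamma\ge\kappa\Delta/4,\\
(1-e)\sqrt\gamma-\kappa(1-e^\beta)\ge\kappa(e^\beta-e),\qquad
\kappa(1+e^\beta)-(1-e)\sqrt\gamma\ge\kappa e^\beta/4 .
\end{gather*}
In other words, for $\{i,j,k\}=\{1,2,3\}$, the distance from $|\xi_k|\sqrt\gamma$ to each of the numbers $\kappa\big||\xi_i|^\beta\pm|\xi_j|^\beta\big|$ is $\gtrsim|\xi_k|\min(|\xi_i|,|\xi_j|)^\beta$. Since $|\mu_i-\mu_j|=|\xi_k\nu|$ and $\big||\nu|-\sqrt\gamma\big|\lesssim|\Omega|/\ell$, we get
$$
\delta_i|\xi_i|^\beta+\delta_j|\xi_j|^\beta+|\xi_k||\Omega|/\ell\gtrsim|\xi_k|\min(|\xi_i|,|\xi_j|)^\beta .
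$$
This is also trivially true if $\delta_i$ or $\delta_j$ equals $1$. The three choices of $k$ give the lemma.
\end{proof}

\subsection{Space-time estimates}
Let $I=[0,T]$ with $T\le T_0$. Constants may depend on $T_0$, and functions on $I$ are extended by zero unless we say otherwise. For $f:\R\to L^2(\R^2)$ set
$$
\|f\|_V^2=\sup_{t_0<t_1<\dots<t_n}\ \sum_k\|S(-t_{k+1})f(t_{k+1})-S(-t_k)f(t_k)\|_{L^2}^2 .
$$
For all functions below, $S(-t)f(t)$ is piecewise absolutely continuous.

Let $\sigma\ge1$ and suppose that $\sup_t\|f(t)\|_{L^2}\lesssim a$. We say that $f$ is of \emph{type} $(a,\sigma)$ if $\|f\|_V\lesssim a\sigma^{1/2}$. We say that $f$, defined on $I$, is of \emph{strong type} $(a,\sigma)$ if
$$
\|(\partial_t+i\omega(D))f\|_{L^2(I\times\R^2)}\lesssim a\sigma .
$$
Strong type implies type, because each increment is $O(a)$ and their sum is $O(a\sigma)$. Bounded Fourier multipliers preserve both notions.

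Let $Q_{\le W}$ be a smooth cutoff to time frequencies $\le W$ of $S(-t)f(t)$, and let $Q_{>W}=1-Q_{\le W}$. The operator $Q_{\le W}$ averages time translates of $S(-t)f(t)$, so it preserves the type. We use three standard properties of a function $f$ of type $(a,\sigma)$; see \cite[Section~2]{HHK}.
\begin{enumerate}
\item[(V1)] $\|Q_{>W}f\|_{L^2(\R^3)}\lesssim W^{-1/2}\|f\|_V$.
\item[(V2)] $f=\sum_{j\ge0}f^j$, where $f^j$ is a free solution on each of $O(4^j\sigma)$ intervals covering $\R$, and $\sup_t\|f^j\|_{L^2}\lesssim2^{-j}a$.
\item[(V3)] $\R$ splits into $O(\sigma)$ intervals $J$ with $\|1_Jf\|_V\lesssim a$. For any partition into $n$ intervals, $\sum_J\|1_Jf\|_V^2\lesssim a^2(\sigma+n)$.
\end{enumerate}
For (V2) one stops each time $S(-t)f(t)$ has moved by $2^{-j}a$. Property (V3) follows from the superadditivity of the squared variation.

For a measurable symbol $b$ on triples with $|b|\le1$, write
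$$
T_b(f_1,f_2,f_3)=\int b\,\widehat f_1(\zeta_1)\widehat f_2(\zeta_2)\widehat f_3(\zeta_3)\,d\zeta_1d\zeta_2 .
$$
We denote by $B_b$ the bilinear multiplier with symbol $b$, acting on any two of the three arguments. Thus $B_1$ is the product. The \emph{spectrum} of a function is the support of its spatial Fourier transform. In the next statement $N,M\ge1$. The sign $\lessapprox$ hides a factor $C_\varepsilon(NLM)^\varepsilon$ in (b1) and $C_\varepsilon N^\varepsilon$ elsewhere, for every $\varepsilon>0$.

\begin{theo}\label{lin}
Let $f_i$ be of type $(a_i,\sigma_i)$, and let $\zeta_i$ range over its spectrum.

{\rm(a)} If $|\xi_1|\lesssim N$, $2<p<\infty$ and $\frac1p+\frac1q=\frac12$, then
$$
\|f_1\|_{L^p_tL^q}\lesssim(N^{1-\beta}\sigma_1)^{1/p}a_1 .
$$

{\rm(b)} On any time interval of length at most $T_0$,
$$
\|B_b(f_1,f_3)\|_{L^2_{t,x,y}}\lessapprox B\max(\sigma_1,\sigma_3)^{1/2}a_1a_3
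$$
in each of the following cases.
\begin{enumerate}
\item[(b1)] $|\xi_1|\lesssim N$, $|\xi_3|\lesssim L$ with $L\ge1$, $h_3\lesssim M^2$, and $B=(NL)^{(1-\beta)/4}$.
\item[(b2)] $b=1$, $|\xi_1|\sim N$, $|\xi_3|\sim L$, $N^{-2}\lesssim L\lesssim N$, and $B=L^{1/2}N^{-\beta/2}$.
\item[(b3)] In addition to the hypotheses of {\rm(b2)}, $\delta_1\gtrsim\delta$ and $h_3^{1/2}\lesssim M\ll\delta N^\beta$ for some $\delta\le1$. Here $B=(LM/(\delta N^\alpha))^{1/2}$.
\end{enumerate}
In case {\rm(b3)} every triple satisfies $\delta_2\gtrsim\delta$ and $|\Omega|\gtrsim\delta LN^\alpha$.

{\rm(c)} Under (\ref{conv}),
$$
\Big|\int_IT_b(f_1,f_2,f_3)\,dt\Big|\lessapprox N^{-3\beta/2}\ell^{-1/2}(\sigma_{\max}\sigma_{\rm med})^{1/2}a_1a_2a_3 .
$$
\end{theo}

\begin{proof}
(a) Integrate in $\eta$ in the formula for the fundamental solution, as in \cite{MST3}, and apply the van der Corput lemma in $\xi$. The kernel of $S(t)$, smoothly localized to $|\xi|\sim N'$, is then $O(|t|^{-1}N'^{1-\beta})$ for all $N'>0$. The $TT^*$ argument and a sum over $N'\lesssim N$ give (a) for free solutions. The general case follows from (V2), since $p>2$.

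(b) We start with free solutions. Taking absolute values on the Fourier side reduces (b1) to (a) with $p=q=4$. The same bound gives (b2) for $L\sim N$.

Let $L\ll N$. By Cauchy-Schwarz, it suffices to bound by $B^2$ the density of the image under $\Omega$ of the measure $d\zeta_3=|\xi_3|d\xi_3d\mu_3$, with $\zeta_2$ fixed. For (b2) we may assume $\mu_2=0$, by the Galilean symmetry $\mu\mapsto\mu+\mu_0$. Where $|\mu_3|\ge cN^\beta$ we have $|\partial_{\mu_3}\Omega|\gtrsim LN^\beta$. Where $|\mu_3|\le cN^\beta$, formula (\ref{der}) gives $|\partial_{\xi_3}\Omega|\sim N^\alpha$. Both regions contribute $O(LN^{-\beta})$.

In case (b3) we have $\ell\le\ell^\beta\ll\delta$ and $\mu_2=\mu_1(1+O(\ell))+O(\ell M)$. Hence $\delta_2\gtrsim\delta$. By (\ref{der}), $\partial_{\xi_3}\Omega$ differs from $\mu_2^2-\kappa^2|\xi_2|^\alpha$ by a small multiple of $\delta(N^\alpha+\mu_2^2)$. So it has constant sign and size $\gtrsim\delta N^\alpha$ for $|\xi_3|\lesssim L$. This gives the value of $B$. It also gives the bound on $|\Omega|$, since $\Omega$ vanishes at $\xi_3=0$.

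For general $f_i$, normalize $a_i=1$, put $\sigma=\max(\sigma_1,\sigma_3)$ and use (V2). The free estimate on the common refinement of the two partitions gives $\|B_b(f_1^j,f_3^k)\|_{L^2}\lesssim B\sigma^{1/2}$. The same norm is at most $\sigma^{1/2}2^{-(j+k)/2}$ times a fixed power of the frequency parameters. This follows from (a) when $b=1$, and from the finite measure of the spectrum of $f_3$ in case (b1). The sum over $j,k$ therefore costs only logarithms.

(c) Choose the partition (V3) for the function with the smallest $\sigma_i$, and apply Cauchy-Schwarz over the intervals to the other two. This reduces matters to $a_i=\sigma_i=1$, with the $f_i$ supported in $I$.

We normalize the space-time Fourier transform so that free solutions live on $\tau=\omega$. Decompose $f_i$ dyadically into pieces with $1+|\tau-\omega|\sim W_i$. Let $G_i$ be the modulus of the Fourier transform of such a piece. By (V1), $\|G_i\|_{L^2}\lesssim W_i^{-1/2}$.

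If $W_{\max}\gtrsim LN^\alpha$, put the corresponding piece in $L^2$ and the others in $L^4$. This gives $N^{(1-\beta)/2}W_{\max}^{-1/2}$, which sums to the required bound. It remains to show that for $W_{\max}\ll LN^\alpha$,
\begin{equation}\label{lw}
\int_{p_1+p_2+p_3=0}G_1(p_1)G_2(p_2)G_3(p_3)\lesssim N^{-3\beta/2}\ell^{-1/2}\prod_iW_i^{1/2}\|G_i\|_{L^2}.
\end{equation}

Scale to $N=1$. By (\ref{res}), $|\nu|\sim1$ on the support of the integrand. In the coordinates $(\xi,\mu)$, cut the first two spectra into squares $U_1,U_2$ of side $c\ell$, and the third into rectangles $U_3$ of size $c\ell\times c$. These cells are convex in $(\xi,\eta)$. Each $U_1$, and each $U_2$, belongs to $O(1)$ interacting triples of cells. It is thus enough to treat one such triple, and by Galilean symmetry we may assume $|\mu_i|\lesssim1$.

At an interacting point, the vectors $v_i=\nabla\omega(\zeta_i)$ satisfy $|v_i|\lesssim1$, $|v_1-v_2|\lesssim\ell$ and
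$$
|\det(v_1-v_2,v_1-v_3)|=2\Big|\nu\sum_i\xi_i(\kappa^2|\xi_i|^\alpha-\mu_i^2)\Big|
=2|\nu\xi_1\xi_2\xi_3|(\kappa^2\gamma+\nu^2)\sim\ell .
$$
The even function $\nabla\omega$ varies by $O(c\ell)$ on $U_1$ and $U_2$, and by $O(c)$ on $U_3$.

Let $E_i=\{\zeta\in U_i,\ |\tau-\omega|\lesssim W_i\}$. The square of the left side of (\ref{lw}) is at most
$$
\|G_3\|_{L^2}^2\int_{E_3}\iint G_1(p_1)G_2(p_2)\,G_1(-p-p_2)G_2(-p-p_1)\,dp_1dp_2\,dp .
$$
Apply $2XY\le X^2+Y^2$ to the two pairs of factors, on the support of the integrand. The two resulting integrals are equal, through $(p_1,p_2)\mapsto(-p-p_2,-p-p_1)$. We obtain the bound
$$
\prod_i\|G_i\|_{L^2}^2\ \sup_{p_1,p_2}\big|E_3\cap(-p_1-E_2)\cap(-p_2-E_1)\big| .
$$
Write $p_i=(\tau_i,\zeta_i)$. On the convex set $U_3\cap(-\zeta_1-U_2)\cap(-\zeta_2-U_1)$, the map
$$
\zeta\mapsto\Big(\ell^{-1}\big(\omega(\zeta+\zeta_2)-\omega(\zeta+\zeta_1)\big),\ \omega(\zeta+\zeta_2)-\omega(\zeta)\Big)
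$$
has derivative within $O(c)$ of a fixed matrix with bounded inverse. For small $c$ it is therefore injective, with Jacobian $\sim1$. Using the three modulations as coordinates, we find that the intersection has measure $O(W_1W_2W_3/\ell)$. This proves (\ref{lw}).
\end{proof}

\section{The nonlinear case}
For $\alpha=4/3$, let $C_*$ be the best constant in the inequality
$|\int f^3|\le C_*\|f\|_{L^2}\|H^{1/2}f\|_{L^2}^2$.

\begin{theo}\label{main}
Let $4/3\le\alpha<2$, and let $\varphi\in H^\infty(\R^2)$ be real and satisfy
\begin{equation}\label{hyp}
\sup_{0<L\le1}\ \frac1L\int_{|\xi|\le L}\eta^2|\widehat\varphi(\xi,\eta)|^2\,d\xi\,d\eta<\infty .
\end{equation}
If $\alpha=4/3$, assume also that $\|\varphi\|_{L^2}<3/C_*$. Then (\ref{kp}) has a unique solution $u\in C(\R;H^\infty(\R^2))$.
\end{theo}

\begin{rem}
Condition (\ref{hyp}) holds if $\partial_x^{-1}\varphi_y\in L^2$, that is, if the energy is finite. It also holds if $\varphi_y\in L^2_yL^1_x$. In particular it holds for all Schwartz functions.
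\end{rem}

\begin{rem}
For $\alpha=4/3$, there are functions of negative energy with any $L^2$ norm larger than $3/C_*$. So the energy is not coercive above this threshold.
\end{rem}

The rest of the section is the proof. We use the classical local theory (see \cite{IN}): there is a unique maximal solution $u\in C([0,T^*);H^\infty)$, its $L^2$ norm is constant, and $\int_0^{T^*}\|\nabla u\|_{L^\infty}dt=\infty$ if $T^*<\infty$. This is the usual energy method, which only uses that $S(t)$ is a unitary Fourier multiplier. By the symmetry $(t,x)\mapsto(-t,-x)$, it suffices to exclude $T^*<\infty$.

Suppose then that $T^*<\infty$, and let $I=[0,T]$ with $T<T^*$. Constants may depend on $\varphi$ and $T^*$, but not on $T$.

\subsection{The weights and the energy bound}
Write
$$
u=z+w,\qquad z(t)=S(t)1_{|D_x|\le\varepsilon_0}\varphi,\qquad 0<\varepsilon_0\le1 .
$$
If $\alpha=4/3$, we choose $\varepsilon_0$ so that $\|\varphi\|_{L^2}+\|z\|_{L^2}<3/C_*$. The free solution $z$ is bounded in every $H^k$, and
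$$
(\partial_t+i\omega(D))w=F:=-\tfrac12\partial_x(u^2).
$$
Note that $w\in C(I;\partial_xH^\infty)$.

For $\lambda>1$ let $\Phi(\omega)=C_\lambda\,\omega|\omega|^{\alpha(\lambda-1)/(\alpha+1)}$. By homogeneity we can fix $C_\lambda>0$ so that
\begin{equation}\label{norm}
\Phi'(\omega(\zeta))=(2\kappa|\xi|^\beta)^{2\lambda-2}\qquad\text{when }\delta(\zeta)=0 .
\end{equation}
We use weights $m=|\xi|^{\alpha\lambda}\psi(\mu/|\xi|^\beta)$, with $\psi$ smooth, even and positive, such that
$$
\xi m=\Phi(\omega)\qquad\text{for }|\mu|\le2|\xi|^\beta .
$$
There are two kinds.
\begin{enumerate}
\item[(A)] $\lambda=\lambda_1:=\frac32-\frac1{200}$, and $m=|\mu|^{2\lambda}$ for $|\mu|\ge3|\xi|^\beta$. Then $m\sim h^\lambda$.
\item[(B)] $\lambda\ge2$, and $m=|\xi|^{\alpha\lambda}$ for $|\mu|\ge3|\xi|^\beta$. Then $m\sim|\xi|^{\alpha\lambda}$.
\end{enumerate}
Put $\|w\|_m^2=\int(1+m)|\widehat w|^2$. This norm is finite and continuous on $I$. Indeed $|\widehat u|*|\widehat u|$ is bounded and rapidly decreasing, and $|\xi|^{1-\lambda_1}$ is locally square integrable. We shall bound $\|w\|_m$ independently of $T$, first in case (A) and then in case (B).

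\begin{lem}\label{ener}
Let $G=zw+z^2/2$. If $m=h$, or if $m$ is of kind {\rm(A)} or {\rm(B)}, then
\begin{equation}\label{zterm}
|\langle m(D)w,\partial_xG\rangle|\lesssim1+\|w\|_m^2 .
\end{equation}
Moreover $\sup_I\|w\|_h\lesssim1$.
\end{lem}

\begin{proof}
Put $n=(1+m)^{1/2}$, and $\lambda=1$ if $m=h$. After symmetrization, the contribution of $zw$ is a trilinear form in $(w,w,z)$ with symbol $\xi_1m_1+\xi_2m_2$, and $|\xi_3|\le1$.

Suppose that $|\xi_1|\ge4$. Then $|\mu_1-\mu_2|\lesssim(|\eta_3|+\min(|\mu_1|,|\mu_2|))/|\xi_1|$. By the mean value theorem the symbol is $O(\langle\eta_3\rangle^Cn_1n_2)$. This suffices, since $\langle\eta\rangle^C\widehat z\in L^1$.

Suppose that $|\xi_1|\le4$. In case (B) the symbol is bounded. In the other two cases
$$
|\xi_1|m_1\lesssim n_1|\xi_1|^{1-\lambda}\langle\eta_2\rangle^\lambda\langle\eta_3\rangle^\lambda,\qquad\langle\eta_2\rangle^\lambda\lesssim n_2,
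$$
and symmetrically for $|\xi_2|m_2$. As $\lambda<3/2$, Young's inequality applies with the three factors in $L^1_\xi L^2_\eta$, $L^2$ and $L^2_\xi L^1_\eta$. The same argument treats $z^2$. This proves (\ref{zterm}).

Next, by (\ref{zterm}) and (\ref{gn}),
$$
\frac d{dt}E(w)=-\langle Hw,\partial_xG\rangle-\frac13\int z_xw^3-\frac12\int zz_xw^2\lesssim1+\|w\|_h^2 .
$$
We have $\|w\|_{L^2}\le\|\varphi\|_{L^2}+\|z\|_{L^2}$. Hence (\ref{gn}), or the definition of $C_*$, gives $\|w\|_h^2\lesssim C+E(w)$. Gronwall's lemma ends the proof.
\end{proof}

\subsection{First space-time bounds}
Fix a weight $m$ of kind (A) or (B), and put
$$
K=2+\sup_I\|w\|_m,\qquad K_1=2+\sup_I\|(1+h)^{\lambda_1/2}\widehat w\|_{L^2}.
$$
In case (A), $K_1\sim K$. From now on $\lessapprox$ also hides a factor $K^\varepsilon$, and we omit factors $C_\varepsilon K^\varepsilon$ from the second entry of a type.

Let $w_N$ be the part of $w$ with $N\le|\xi|<2N$, and $w^M$ the part with $M\le(1+h)^{1/2}<2M$. We use the same notation for $F$. The symbol $a_N$ stands for either of the two amplitudes
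$$
a_N=N^{-\beta},\qquad a_N=KN^{-\beta\lambda}.
$$
Finally let $\rho=\langle\xi\rangle+|\eta|^{1/(1+\beta)}$, so that
\begin{equation}\label{rho}
\rho^\beta\lesssim(1+h)^{1/2},\qquad|\xi|(1+h)^{1/2}\lesssim\rho^{1+\beta}.
\end{equation}

\begin{lem}\label{crude}
We have $\|u\|_{L^2_IL^\infty}\le C_\varepsilon K^\varepsilon$. In addition:
\begin{enumerate}
\item[(i)] For $N\ge1$, $w_N$ is of strong type $(a_N,N)$.
\item[(ii)] For $M\ge1$, the part of $w$ with $|\xi|\sim L$ and $(1+h)^{1/2}\gtrsim M$ is of strong type $(M^{-1},1+(LM)^{1/(1+\beta)})$.
\item[(iii)] $w^M$ is of strong types $(M^{-1},M^{1/\beta})$ and $(K_1M^{-\lambda_1},M^{1/\beta})$. For $M'\ge1$, the part of $F^M$ with $\rho^\beta\lesssim M'$ has $L^2(I\times\R^2)$ norm $\lessapprox K_1M^{-1}M'^{\,5/2-\lambda_1}$.
\item[(iv)] Let $\Lambda\ge1$, and let $f$ be of type $(a,\Lambda^{1/\beta})$ with spectrum in $|\xi|\lesssim\Lambda^{1/\beta}$. Then $\|B_b(f,w)\|_{L^2(I\times\R^2)}\lessapprox\Lambda^{7/15}a$.
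\end{enumerate}
\end{lem}

\begin{proof}
The one-dimensional inequality $\|f^2\|_{H^s}\lesssim\|f\|_{L^\infty}\|f\|_{H^s}$, applied in each variable, gives for $s>0$
\begin{equation}\label{moser}
\|P^s(u^2)\|_{L^2}\lesssim\|u\|_{L^\infty}\|P^su\|_{L^2},\qquad P=\langle D_x\rangle\ \text{ or }\ P=\rho(D).
\end{equation}
Let $Z=1+\|u\|_{L^2_IL^\infty}$. By (\ref{moser}), $w_N$ is of strong type $(a_N,NZ)$.

The part of $w$ with $|\xi|\le1$ is bounded in $L^\infty$, by Cauchy-Schwarz and Lemma~\ref{ener}. In the same way, the part of $w_N$ with $|\mu|>N^4$ is $O(N^{-1})$. To the rest of $w_N$ we apply Theorem~\ref{lin}(a), with $p$ close to $2$, and Bernstein's inequality. Since $1-\beta/2\le\beta$ and $\beta\lambda-\beta\ge1/4$,
$$
Z\lesssim1+Z^{1/2}\sum_{N\ge1}N^\varepsilon\min(1,KN^{-1/4})\lesssim K^{4\varepsilon}Z^{1/2}.
$$
This proves the first claim and (i). Statements (ii) and (iii) follow from (\ref{rho}) and from (\ref{moser}) with $P=\rho(D)$ and $s=\beta$ or $s=\beta\lambda_1$.

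For (iv), Theorem~\ref{lin}(b1) and (iii) give
\begin{equation}\label{bM}
\|B_b(f,w^M)\|_{L^2}\lessapprox M^{-1}(M\Lambda)^{1/8}\max(M,\Lambda)^{3/4}a .
\end{equation}
The same norm is $O(Ma)$, because $\|\widehat{w^M}\|_{L^1}\lesssim M$. Use the second bound for $M\le\Lambda^{7/15}$ and the first otherwise, and sum over $M$.
\end{proof}

\subsection{Away from the critical curves}
For $0<\delta\le1$, let $\Pi_\delta$ be the projection onto $\{\delta(\zeta)\ge\delta\}$, and set
$$
\sigma(N,\delta)=\min\big(N,\ N^{1/4}\delta^{-5/2}\big).
$$
The two expressions agree at $\delta=N^{-3/10}$. One checks that
\begin{align}
\delta^{7/6}N^{-2/3}\big(N\sigma(N,\delta)\big)^{1/2}&\le N^{-1/60}&&\text{for }0<\delta\le1,\label{n1}\\
N^{-1/6}\delta^{-2}\sigma(N,\delta)^{-1/2}&\le N^{-1/15}&&\text{for }N^{-3/10}\le\delta\le1.\label{n2}
\end{align}

\begin{lem}\label{fine}
For $N\ge1$ and $0<\delta\le1$, the function $\Pi_\delta w_N$ is of type $(a_N,\sigma(N,\delta))$.
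\end{lem}

\begin{proof}
Let $A\ge1$ be the least number such that $\|\Pi_\delta w_N\|_V^2\le Aa_N^2\sigma(N,\delta)$ for all $N,\delta$ and both choices of $a_N$. It is finite because $w$ is smooth. Write $\sigma=\sigma(N,\delta)$. We claim that for large $N$ and $\delta\ge N^{-3/10}$,
\begin{equation}\label{boot}
\|\Pi_\delta w_N\|_V^2\le C_\varepsilon K^\varepsilon(1+N^{-c}A)\,a_N^2\,\sigma .
\end{equation}
Together with Lemma~\ref{crude}(i), this gives
$$
A\le C_\varepsilon K^\varepsilon\sup_N\min(N,1+N^{-c}A)\le C_\varepsilon K^\varepsilon\big(1+A^{1/(1+c)}\big),
$$
which proves the lemma.

To prove (\ref{boot}), take a partition $(t_k)$ of $I$. Let $d_k$ be the increments of $S(-t)\Pi_\delta w_N$, and put $g=\sum_k1_{[t_k,t_{k+1})}S(t)d_k$. Then
\begin{equation}\label{dual}
\sum_k\|d_k\|_{L^2}^2=\frac12\int_I\int u^2\,\partial_xg .
\end{equation}
For every Fourier projection $P$ we have $\|Pg\|_V\lesssim\|P\Pi_\delta w_N\|_V$. So $g$ and its projections inherit the types of $\Pi_\delta w_N$ and its projections. We decompose $u^2$ in (\ref{dual}), and call the \emph{size} of a term its absolute value divided by $Aa_N^2\sigma$.

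We first record an estimate for nonresonant terms. Suppose that $f_1,f_2,f_3$ have spectra in $|\xi|\lesssim N$, on which $\widetilde\Omega\gtrsim d^2$. Suppose that two of them are of strong type $(a_i,N)$ and the other is of type $(a_i,\min(N,A\sigma))$. Then
\begin{equation}\label{nr}
\Big|\int_I\int f_1f_2f_3\Big|\lessapprox N^{-1/2}d^{-1}\big(N^{-1/6}d^{-1}+(A\sigma)^{1/2}\big)a_1a_2a_3 .
\end{equation}
Indeed, with $W=cd^2N^{\alpha+1}$, one of the factors must carry $Q_{>W}$. Its $L^2$ norm is bounded by (V1), or by $a_i(W^{-1/2}+N/W)$ if it is of strong type. The other two factors have $L^4$ norms $\lessapprox N^{1/3}a_i$, by Theorem~\ref{lin}(a).

\smallskip
{\bf Case 1.} \emph{Both factors of $u^2$ have much larger $x$ frequency than $g$.}
In this case only, we write $L$ for the frequency of $g$ and $N$ for that of the factors; $\sigma$ keeps its value. We give one factor the amplitude $N^{-\beta}$ and the other the amplitude $a_N\le\ell^\beta a_L$. The size is then at most $N^{1/3}\ell^{5/3}(A\sigma)^{-1}$ times a trilinear integral with unit amplitudes.

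If $\ell\le N^{-3/10}$, Theorem~\ref{lin}(c) and Lemma~\ref{crude}(i) give the size $N^{1/3}\ell^{7/6}\le N^{-1/60}$. Otherwise, split the three functions according to (\ref{deg}). If two are degenerate, Lemma~\ref{geom} and (\ref{nr}) with $d=\ell$ give the size $N^{-1/6}$. If not, two of them have $\sigma_i\lesssim A\sigma(N,\ell)$. Then Theorem~\ref{lin}(c) and (\ref{n1}) give $N^{-1/60}$. These bounds sum over $N\gg L$.

\smallskip
In the remaining terms, one factor is $f_1=w_{N'}$ with $N'\sim N$, and the other has $|\xi|\lesssim N$. The part of the latter with $|\xi|\lesssim N^{-2}$ is $O(N^{-1})$ in $L^\infty$, so it contributes $O(a_N^2)$ to (\ref{dual}).

We cut the rest smoothly into pieces with $|\xi|\sim L$. For each $L$, smooth dyadic cutoffs in $\mu$ give pieces with $(1+h)^{1/2}\sim M$, where
$$
\langle L\rangle^\beta\lesssim M\le c\delta N^\beta .
$$
The first of them contains all $|\mu|\lesssim\langle L\rangle^\beta$. There is also a remainder, on which $(1+h)^{1/2}\gtrsim M:=\theta N^\beta$ with $\theta=\delta+\ell^\beta$. In all there are $O(\log^2N)$ pieces $f_3$. Those coming from $w$ are described by Lemma~\ref{crude}(ii). Those coming from $z$ are free solutions, of amplitude $\min(1,L^{-1/2}M^{-1})$ by (\ref{hyp}).

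\smallskip
{\bf Case 2.} \emph{$M\le c\delta N^\beta$.}
Put $D=\delta N^\alpha$ and $W=cLD$. By Theorem~\ref{lin}(b3), we may replace $f_1$ by $\Pi_{c\delta}f_1$, and $|\Omega|\ge10W$. Extend $f_3$ outside $I$ as a free solution, and write $f_3=f_3^\flat+f_3^\sharp$ with $f_3^\flat=Q_{\le W}f_3$.

For $z$ we have $f_3^\sharp=0$. For $w$, if $P$ is the smooth cutoff defining $f_3$, then
$$
f_3^\sharp(t)=\int k(Wt')\,S(t')P(1_IF)(t-t')\,dt'
$$
with $k$ bounded and rapidly decreasing. By scaling, the kernel of $S(t')P\partial_x$ has $L^1$ norm $O(L\langle t'LM^2\rangle^2)$. Since $LM^2\lesssim W$, we get
$$
\|f_3^\sharp\|_{L^1_tL^\infty}\lesssim LW^{-1}\|u\|_{L^2_IL^\infty}^2\lessapprox D^{-1}.
$$
The corresponding size is $N/D\le N^{-1/3}\delta^{-1}\le N^{-1/30}$.

In the term with $f_3^\flat$, either $f_1$ or $g$ must carry $Q_{>W}$. We apply (V1) to that factor and Theorem~\ref{lin}(b3) to the other two, removing any $Q_{\le W}$ by Minkowski's inequality. The size is
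$$
\lessapprox ND^{-1}M^{1/2}a_3\,(1+\sigma_3/\sigma)^{1/2}.
$$
For $w$ we have $a_3=M^{-1}$ and $\sigma_3\lesssim M^{1/\beta}\le MN^{1/3}$. The size is then at most $N^{-1/3}\delta^{-1}(1+N^{1/6}\sigma^{-1/2})\lesssim N^{-1/30}$.

For $z$ the size is at most $X=N^{-1/3}\delta^{-1}M^{1/2}$. A direct application of (b3) to $gf_3$, with $a_3=L^{-1/2}M^{-1}$, also bounds it by $Y=N^{1/3}(\delta M\sigma)^{-1/2}$. This is enough, because $XY=N^{-1/8}\delta^{-1/4}\le N^{-1/20}$.

\smallskip
{\bf Case 3.} \emph{The remainder.}
For $z$, Theorem~\ref{lin}(b2) applied to $gf_3$ gives the size $\delta^{-1}\sigma^{-1/2}\le N^{-1/8}$. For $w$, the function $f_3$ is of strong type
$$
\big(\theta^{-1}N^{-\beta},\ 1+N(\ell\theta)^{1/2}\big).
$$
Split $f_1$ according to whether $\delta_1\ge c\delta$ or not.

Suppose that $\delta_1\ge c\delta$. Then $f_1$ and $g$ are both of type $(a_N,A\sigma)$. Let $\bar\sigma=\max(\sigma,N(\ell\theta)^{1/2})$. Parts (c) and (b2) of Theorem~\ref{lin} bound the size by
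$$
X=N^{-2/3}\ell^{-1/2}\theta^{-1}(\bar\sigma/\sigma)^{1/2}\qquad\text{and}\qquad Y=N^{1/2}\ell^{1/2}\theta^{-1}\bar\sigma^{1/2}\sigma^{-1}.
$$
If $\bar\sigma=\sigma$, then $XY\le N^{-1/15}$ by (\ref{n2}). Otherwise $X^3Y=N^{1/2}\theta^{-3}\sigma^{-5/2}\le N^{-1/8}$.

Suppose now that $\delta_1<c\delta$, and recall that $\delta_2\ge\delta$ on the spectrum of $g$. Fix $c'$ small, and take $c\le c_*c'$. If $\ell\le c'\delta$, then (\ref{lip}) gives $\widetilde\Omega\gtrsim\delta^2$. If $\ell>c'\delta$, then $\zeta_1$ is degenerate, so Lemma~\ref{geom} gives the same bound on the part of $f_3$ with $\delta_3<c_*$. In both situations, (\ref{nr}) with $d=\delta$ bounds the size by the left side of (\ref{n2}).

There remains $\ell>c'\delta$ and $\delta_3\ge c_*$. Then $L\ge1$ and $f_3$ is of type $(L^{-\beta},AN^{1/4})$, while $f_1$ is of type $(a_N,N)$. Theorem~\ref{lin}(c) gives the size $N^{-2/3}\ell^{-3/2}(N/\sigma)^{1/2}$, which is again controlled by (\ref{n2}). This proves (\ref{boot}).
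\end{proof}

\subsection{The weighted energy estimate}
The flux of $\int m|\widehat w|^2$ has the symbol
$$
\Sigma=\xi_1m_1+\xi_2m_2+\xi_3m_3 .
$$
Order each triple so that $|\xi_1|\ge|\xi_2|\ge|\xi_3|$, and keep the notation (\ref{conv}). From now on $\theta=h_3^{1/2}N^{-\beta}$. Put $\Lambda=\max_ih_i^{1/2}$ in case (A), and $\Lambda=N^\beta$ in case (B).

\begin{lem}\label{symb}
Every triple satisfies at least one of the following.
\begin{enumerate}
\item[(1)] $|\Sigma|\lesssim\Lambda^{2\lambda-2}|\Omega|$.
\item[(2)] $\delta_i=1$ and $|\mu_i|\gtrsim\Lambda$ for all $i$, and $|\Sigma|\lesssim LN^\alpha\Lambda^{2\lambda-2}$.
\item[(3)] $h_i\lesssim N^\alpha$ for all $i$, and
$$
|\Sigma|\lesssim N^{\alpha\lambda}L\,\theta(\delta_1+\ell^\beta)\ \text{ in case {\rm(A)}},\qquad
|\Sigma|\lesssim N^{\alpha\lambda}L\,\theta^2\ \text{ in case {\rm(B)}}.
$$
\end{enumerate}
\end{lem}

\begin{proof}
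Scale to $N=1$ and let $\Theta=\max_ih_i^{1/2}$. Since $|\mu_1-\mu_2|\lesssim\ell\Theta$, the mean value theorem gives
\begin{equation}\label{mvt}
|\Sigma|\lesssim\ell\Theta^{2\lambda}\ \text{ in case (A)},\qquad|\Sigma|\lesssim\ell\Theta\ \text{ in case (B)}.
\end{equation}

Suppose first that $\Theta\gg1$. If two of the $\mu_i$ differ by at least $\Theta/4$, then $|\Omega|\gtrsim\ell\Theta^2$ by (\ref{res}), and (1) holds. Otherwise the $\mu_i$ have the same sign and size $\sim\Theta$. In case (B), $\Sigma=\sum\xi_i|\xi_i|^{\alpha\lambda}=O(\ell)$, which is (2). In case (A), expand $|\mu|^{2\lambda}$ at $\mu_1$. The constant and linear terms cancel, so
$$
|\Sigma|\lesssim\ell\nu^2\Theta^{2\lambda-2}\lesssim(|\Omega|+\ell)\Theta^{2\lambda-2},
$$
and (1) or (2) holds.

Suppose now that $\Theta\lesssim1$. If $\ell\sim1$, then $\theta\sim1$ and (3) follows from (\ref{mvt}). For $\ell\ll1$, formula (\ref{res}) gives
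\begin{equation}\label{exp}
\Omega/\xi_3=(\mu_1-\mu_3)^2-k^2+O(\ell),\qquad k=\kappa|\xi_1|^\beta .
\end{equation}
If $\delta_1\ge1/10$, it follows that $|\Omega|\gtrsim\ell$ or $\theta\gtrsim1$. Then (\ref{mvt}) gives (1) or (3).

If $\delta_1<1/10$, both $\zeta_1$ and $\zeta_2$ lie in the region where $\xi m=\Phi(\omega)$. As $\Phi$ is odd and $\omega_1+\omega_2=\Omega-\xi_3h_3=O(\ell)$,
$$
\Sigma=\xi_3\big(m_3-\Phi'(\omega_1)h_3\big)+O(|\Omega|+\ell^2\theta^4).
$$
This settles case (B). In case (A) we have $m_3=|\mu_3|^{2\lambda}+O(\ell^\alpha)$, and $\Phi'(\omega_1)=(2k)^{2\lambda-2}+O(\delta_1)$ by (\ref{norm}). Therefore
$$
|m_3-\Phi'(\omega_1)h_3|\lesssim\mu_3^2\,\big||\mu_3|-2k\big|+\theta^2\delta_1+\theta\ell^\beta .
$$
Since $\mu_1=\pm k+O(\delta_1)$, formula (\ref{exp}) gives
$$
|\mu_3|\,\big||\mu_3|-2k\big|\lesssim|\Omega|/\ell+\delta_1+\ell .
$$
Hence $|\Sigma|\lesssim|\Omega|+\ell\theta(\delta_1+\ell^\beta)$, so (1) or (3) holds.
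\end{proof}

\begin{rem}
The two resonant families mentioned in the introduction are $\mu_3=0$ and $|\mu_3|=2k$. The choice $\xi m=\Phi(\omega)$ takes care of the first. The normalization (\ref{norm}) and the weight $|\mu|^{2\lambda}$ take care of the second.
\end{rem}

\begin{lem}\label{bound}
In both cases {\rm(A)} and {\rm(B)}, $K$ is bounded independently of $T$.
\end{lem}

\begin{proof}
We treat the two cases together. In case (B) we use the conclusion of case (A), namely $K_1\lesssim1$. By (\ref{zterm}), for $t\in I$,
\begin{equation}\label{flux}
\|w(t)\|_m^2\lesssim1+\int_0^t\|w\|_m^2\,dt'+\Big|\int_0^tT_\Sigma(w,w,w)\,dt'\Big| .
\end{equation}
The triples with $\Lambda\le\Lambda_0$ contribute $O(\Lambda_0^C)$, by Lemma~\ref{ener}. We claim that those with $\Lambda$ of a given large dyadic size contribute $\lessapprox\Lambda^{-c}K^2$. Granting this, choose $\Lambda_0\sim K^{1/C}$ and $\varepsilon$ small. Then (\ref{flux}) and Gronwall's lemma give $K^2\lesssim1+K^{2-c}$, as required.

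Our estimates allow arbitrary bounded symbols, so we may split the triples according to Lemma~\ref{symb}. Below, $a_N=KN^{-\beta\lambda}$.

\smallskip
{\bf Triples of kind (1).} Here $\Sigma=C\Lambda^{2\lambda-2}\Omega b$ with $|b|\le1$. We integrate in time the identity
$$
iT_{\Omega b}(w,w,w)=-\frac d{dt}T_b(w,w,w)+T_b(F,w,w)+T_b(w,F,w)+T_b(w,w,F).
$$

In case (A), decompose the three factors into pieces $w^M,w^{M'},w^{M''}$ with $\Lambda\sim M\ge M'\ge M''$. The boundary terms are
$$
\lesssim\Lambda^{2\lambda-2}\cdot K\Lambda^{-\lambda}\cdot KM'^{-\lambda}\cdot M''\le K^2\Lambda^{-1/2}.
$$
By Lemma~\ref{crude}(iii) and (iv), the terms containing $F^{M'}$ or $F^{M''}$ are
$$
\lessapprox\Lambda^{2\lambda-2}\cdot K\Lambda^{3/2-\lambda}\cdot K\Lambda^{7/15-\lambda}=K^2\Lambda^{-1/30}.
$$
In the term containing $F^M$, only frequencies with $\rho^\beta\lesssim M'$ occur, by (\ref{rho}) and the subadditivity of $\rho$. So this term is
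$$
\lessapprox\Lambda^{2\lambda-2}\cdot K\Lambda^{-1}M'^{\,5/2-\lambda}\cdot KM'^{\,7/15-\lambda}\le K^2\Lambda^{-1/100}.
$$

In case (B) we have $\Lambda^{2\lambda}a_N^2=K^2$. The Fourier transform of $w$ has $L^1$ norm $O(\Lambda)$ on $|\xi|\lesssim N$, so the boundary terms are $O(K^2\Lambda^{-1})$. When $F$ is in one of the first two positions, Lemma~\ref{crude}(i) and (iv) give $K^2\Lambda^{-2+3/2+7/15}=K^2\Lambda^{-1/30}$.

In the third position, $F$ has norm $\lessapprox N^{1-\beta}\le\Lambda^{1/2}$. Also $\|B_b(w_N,w_{N'})\|_{L^2}\lessapprox\Lambda a_N^2$ for $N'\sim N$. To see this, use Theorem~\ref{lin}(b1) on the part of $w_{N'}$ with $h\le N^C$, and (\ref{bM}) on the rest, with $C$ large. This term is therefore $\lessapprox K^2\Lambda^{-1/2}$. Altogether, in case (B) the triples of kind (1) contribute $\lessapprox K^2N^{-1/45}$.

\smallskip
{\bf Triples of kind (2).} The range $N\le\Lambda^{1/4}$ occurs only in case (A). There $|\Sigma|\lesssim\Lambda^{2\lambda-5/4}$, and Lemma~\ref{crude}(iv) gives $K^2\Lambda^{-5/4+7/15}$.

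Let $N>\Lambda^{1/4}$. The three factors have amplitudes $K\Lambda^{-\lambda}$, $K\Lambda^{-\lambda}$ and $\Lambda^{-1}$. Since $\delta_i=1$, Lemma~\ref{fine} bounds the $V$ norms of the first two by $N^{1/8}a_N$. The $V$ norm of the third is $\lessapprox\langle L\rangle^{-1/2}$, by Lemma~\ref{fine} if $L\ge1$ and by Lemma~\ref{crude}(ii) if $L<1$. The bound in Theorem~\ref{lin}(c) involves the largest product of one amplitude and the two other $V$ norms. As $\Lambda\gtrsim N^\beta$, with equality in case (B), it gives
$$
K^2\big(\ell^{1/2}N^{-5/12}+\min(1,L^{1/2})N^{-3/8}\big).
$$
This sums over $L$ and over $N>\Lambda^{1/4}$.

\smallskip
{\bf Triples of kind (3), case (A).} Here $\Lambda\sim N^\beta$ and $\widetilde\Omega\lesssim\ell$, so $|\delta_1-\delta_2|\lesssim\ell$. If two frequencies are degenerate, then $\delta_1\lesssim\ell$ and $\widetilde\Omega\gtrsim\ell^{1+\beta}$. Such a triple is of kind (1), and we discard it.

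Decompose the third factor further into pieces $w_L^M$ with $M\lesssim N^\beta$. They are of type $(M^{-1},N)$, and $\theta\lesssim MN^{-\beta}$ on their spectra. Let $d$ be the dyadic size of $\delta_1+\ell^\beta$. Theorem~\ref{lin}(c) bounds each contribution by
\begin{equation}\label{last}
K^2N^{-2/3}\ell^{1/2}d\,(\sigma_{\max}\sigma_{\rm med})^{1/2},\qquad\sigma_{\max}\lesssim N .
\end{equation}

If $d\gg\ell^\beta$, then $\delta_1\sim\delta_2\sim d$, and $\sigma_{\rm med}\lesssim\sigma(N,d)$ by Lemma~\ref{fine}. Since $\ell^{1/4}d\lesssim d^{7/6}$, (\ref{n1}) bounds (\ref{last}) by $K^2\ell^{1/4}N^{-1/60}$.

Let $d\sim\ell^\beta$. If $\ell\le N^{-3/10}$, then (\ref{last}) is at most $K^2N^{1/3}\ell^{7/6}$. Otherwise $L\ge1$, and each nondegenerate factor has $\sigma_i\lesssim\sigma(N,\ell)$. For $i=1,2$ this is Lemma~\ref{fine}. For $i=3$, the same lemma bounds the squared $V$ norm by $L^{1/4-\alpha}$. Relative to the amplitude $M^{-1}$, this gives $\sigma_3\lesssim N^{1/4}\ell^{-2}$. At least two factors are nondegenerate, so (\ref{n1}) bounds (\ref{last}) by $K^2N^{-1/60}$. The sum over $L$, $M$ and $d$ is $\lessapprox K^2N^{-1/60}$.

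\smallskip
{\bf Triples of kind (3), case (B).} If $\ell\ge N^{-1/100}$, the symbol obeys the bound of case (A) multiplied by $N^{1/100}$. The previous argument applies, and the gains $N^{-1/60}$ and $N^{-1/45}$ absorb this factor.

If $\ell<N^{-1/100}$, we use $K_1\lesssim1$. By Lemma~\ref{crude}(iii), $w_L^M$ is of type $(M^{-\lambda_1},N)$. Theorem~\ref{lin}(c) then gives
$$
K^2N^{2-3\beta/2-\beta\lambda_1}\ell^{1/2}\le K^2N^{1/300}\ell^{1/2},
$$
whose sum over $L$ and $M$ is $\lessapprox K^2N^{-1/600}$. This proves the claim.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
By Lemma~\ref{bound}, $\|\partial_x^ku\|_{L^2}$ is bounded on $[0,T^*)$ for every $k$. We have
$$
\|\widehat{w_N}\|_{L^1}\lesssim N\|w_N\|_{L^2}^{1/2}\|\mu\widehat{w_N}\|_{L^2}^{1/2},
$$
so all the norms $\|\partial_x^ku\|_{L^\infty}$ are bounded too.

The function $v=u_y$ solves $v_t+\partial_xHv+(uv)_x=0$. Gronwall's lemma therefore bounds $\|\partial_x^ku_y\|_{L^2}$ for every $k$. Finally,
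\begin{gather*}
\frac d{dt}\|u_{yy}\|_{L^2}^2\lesssim\|u_x\|_{L^\infty}\|u_{yy}\|_{L^2}^2+\|u_y\|_{L^\infty}\|u_{xy}\|_{L^2}\|u_{yy}\|_{L^2},\\
\|u_y\|_{L^\infty}\lesssim\|u_y\|_{L^2}+\|\partial_x^2u_y\|_{L^2}+\|u_{yy}\|_{L^2}.
\end{gather*}
Hence $\|u_{yy}\|_{L^2}$, and with it $\|\nabla u\|_{L^\infty}$, is bounded on $[0,T^*)$. This contradicts $T^*<\infty$.
\end{proof}

\section{Extensions}
The restriction on $\|\varphi\|_{L^2}$ for $\alpha=4/3$ served only to bound $\|w\|_h$ in Lemma~\ref{ener}. The proof thus gives a continuation criterion for data of any size: an $H^\infty$ solution of finite energy of the critical equation can cease to exist at a finite time only if $\|H^{1/2}u(t)\|_{L^2}$ is unbounded.

Theorem~2.2 of \cite{MST3} concerns $\alpha>1/2$ and data in $L^1$. It states that a solution with $u,\partial_x^2u\in C([0,T];L^2)$ satisfies $\int u(t,x,y)\,dx=0$, as an improper integral, for all $y$ and $0<t\le T$. Combined with Theorem~\ref{main}, it shows that for $4/3<\alpha<2$ every real Schwartz datum generates a global smooth solution whose mass vanishes at all times $t\ne0$.

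We have not proved uniqueness or continuous dependence for data that lie only in the energy space. The method also leaves open whether large solutions blow up when $\alpha\le4/3$, a range which includes the Benjamin-Ono dispersion $\alpha=1$.

\end{document}
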